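# Eigenvalue laws for sample auto-covariance matrices and least-squares estimators of linear processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be observed from a real $d$-dimensional linear process, where $d/n\to c>0$. At a lag $u\ge1$, the sample auto-covariance matrix
$$\hat\Gamma_u=\frac1n\sum_{t=u+1}^n X_tX_{t-u}^\top$$
is not symmetric. We prove that the empirical distribution of its complex eigenvalues converges in probability to a deterministic law, which depends only on $c$, $u$ and the spectral density matrices. For $c<1$ we prove the same for the least-squares estimator in the regression of $X_t$ on $X_{t-u}$.

Earlier eigenvalue laws for $\hat\Gamma_u$ concern white noise or complex Gaussian processes. We assume that the leading coefficient matrix is well conditioned, but the coefficient matrices need not commute. The innovations may be discrete and need no moment beyond the second.

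## 1 Introduction

Sample auto-covariance matrices are the basic summaries of serial dependence in a multivariate time series. Their eigenvalues are used to test for white noise. The eigenvalues of a fitted autoregression matrix are used to judge persistence and to detect oscillations. When the dimension is comparable to the sample size, these statistics no longer approximate their population counterparts, and one needs to know their limits.

For Hermitian functions of auto-covariance matrices this is well understood. Symmetrized matrices were treated in [10] for white noise and in [11] for simultaneously diagonalizable coefficients. Symmetric polynomials were treated in [1] for general coefficients. These results do not determine the eigenvalues of $\hat\Gamma_u$ itself, because a perturbation of rank one can move the whole spectrum of a non-normal matrix.

We determine the limiting eigenvalue distribution for linear processes with general innovations. Our starting point is Deitmar's proof of the Marchenko-Pastur law for Daniell smoothed periodograms [8]. There the process is made periodic, so that its Fourier transform at each frequency is a fixed matrix applied to white noise. Wick's formula then splits along row- and column-cycles, and this requires no commutativity. In [8] the idea is applied to a narrow band of frequencies. We apply it to all frequencies jointly, which identifies the limit. A new bound on small singular values then carries the result over to the eigenvalues of the original matrices.

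### 1.1 Model and notation

**Assumption 1.1 (Linear process).** The process has the form
$$X_t=\sum_{k=0}^\infty\Psi_k\eta_{t-k},\qquad \Psi_k\in\mathbb R^{d\times d},$$
where the $\Psi_k$ are deterministic. The components $(\eta_t)_i$, for $t\in\mathbb Z$ and $i\le d$, are independent and real, with mean zero and variance one.

The transfer function and the spectral density matrix are
$$G(\theta)=\sum_{k=0}^\infty e^{-ik\theta}\Psi_k,\qquad F(\theta)=G(\theta)G(\theta)^*.$$
All of these objects may depend on $n$. The lag $u\ge1$ is fixed.

We study the eigenvalues of $\hat\Gamma_uM^{-1}$ in two cases:
$$\text{(I)}\quad M=\mathrm{Id}_d,\qquad\qquad \text{(II)}\quad M=\frac1n\sum_{t=1}^{n-u}X_tX_t^\top .$$
Case (I) gives the sample auto-covariance matrix. Case (II) gives the least-squares estimator of $\Phi$ in the regression $X_t\approx\Phi X_{t-u}$. In both cases we write
$$B(z)=\hat\Gamma_u-zM,\qquad z\in\mathbb C .$$

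The empirical spectral distribution of a $(d\times d)$ matrix is $\hat\mu_A=\frac1d\sum_i\delta_{\lambda_i(A)}$. Singular values are ordered as $s_1\ge s_2\ge\dots$. The operator, trace and Frobenius norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_F$. The product of all singular values of a rectangular matrix is denoted by $\operatorname{vol}$. Finally, $\log^\pm x=\max(\pm\log x,0)$.

### 1.2 The limit law

Suppose that the limits
$$\tau(\theta_1,\dots,\theta_r)=\lim_{n\to\infty}\frac1d\operatorname{tr}\big(F(\theta_1)\cdots F(\theta_r)\big)\tag{1.1}$$
exist and that $\|F(\theta)\|$ is uniformly bounded.

Let $\omega$ be the cyclic permutation $l\mapsto l+1$ of $\{1,\dots,L\}$, and let $\#\sigma$ count the cycles of a permutation $\sigma$. The set
$$\mathcal N_L=\{\sigma:\#\sigma+\#(\omega\sigma)=L+1\}$$
is in bijection with the non-crossing partitions [13], so it has at most $4^L$ elements. Given $\sigma$, attach one variable $\theta_\zeta\in[0,2\pi)$ to each cycle $\zeta$ of $\sigma$. Write $\theta_{[l]}$ for the variable of the cycle containing $l$.

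**Definition 1.2 (Limiting moments and potential).** Consider non-commutative polynomials in symbols $\gamma_j$, $j\in\mathbb Z$, with $\gamma_j^*=\gamma_{-j}$. Define a linear functional by $\phi(1)=1$ and
$$\phi(\gamma_{j_1}\cdots\gamma_{j_L})=\sum_{\sigma\in\mathcal N_L}c^{L-\#\sigma}\int\prod_{l=1}^Le^{ij_l\theta_{[l]}}\prod_{(l_1\dots l_r)}\tau(\theta_{[l_1]},\dots,\theta_{[l_r]})\prod_\zeta\frac{d\theta_\zeta}{2\pi},\tag{1.2}$$
where the middle product runs over the cycles of $\omega\sigma$.

Put $b_z=\gamma_u-z$ in case (I) and $b_z=\gamma_u-z\gamma_0$ in case (II). Let $\nu_z$ be the probability measure on $[0,\infty)$ with $\int s^{2p}\,d\nu_z=\phi((b_zb_z^*)^p)$ for all $p\in\mathbb N$, and set
$$U(z)=\int\log s\,d\nu_z(s).$$

Section 5 shows that these numbers are limits of moment sequences. They grow at most exponentially in $p$, so $\nu_z$ exists, is unique and has compact support. In case (I), the measure $\frac1{2\pi}\Delta U$ is by definition the Brown measure of $\gamma_u$ (see [6] and Chapter 11 of [12]).

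### 1.3 White noise, Gaussian processes and small singular values

Girko's Hermitization method (see [2]) deduces an eigenvalue law from two facts. The singular values of $B(z)$ must have a limiting distribution, and the smallest of them must contribute negligibly to $\log|\det B(z)|$. The second fact is the main difficulty.

For white noise it was established by Bose and Hachem [3], who treat a circular version of $\hat\Gamma_1$ with complex entries. Yao and Yuan [17] treat the non-circular matrix and also allow growing lags. The closest earlier work is a second paper of Bose and Hachem [4]. It covers complex Gaussian stationary processes under conditions on the spectral density matrix, using matrix orthogonal polynomials.

To our knowledge, no eigenvalue law was known for non-Gaussian processes with general coefficient matrices, even for a moving average of order one. We also know of none for the least-squares estimator in this generality, even with Gaussian innovations.

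We do not prove a polynomial lower bound on the least singular value. Instead we follow a product of singular values as the last observations are revealed. This strategy is due to Sah, Sahasrabudhe and Sawhney [14], who use it for sparse matrices with independent entries. It is also related to Śniady's regularization of Brown measure by noise [15]. The new obstacle is that each observation enters $\hat\Gamma_u$ both as a column and as a row, and influences all later observations. We handle this by following a rectangular matrix with $u$ additional rows.

## 2 Main results

**Assumption 2.1.** There is a constant $\mathcal K\ge1$ such that the following hold.

- **A1)** *Proportional growth:* $d/n\to c\in(0,\infty)$. In case (II) we require $c<1$.
- **A2)** *Summable coefficients:* $\sum_k\|\Psi_k\|\le\mathcal K$, and $\sup_n\sum_{k>p}\|\Psi_k\|\to0$ as $p\to\infty$.
- **A3)** *Convergence of the spectral density:* the limits (1.1) exist for all $r$ and all $\theta_1,\dots,\theta_r$.
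- **A4)** *Non-degenerate innovations:* $\|\Psi_0^{-1}\|\le\mathcal K$, and the variables $(\eta_t)_i^2$ are uniformly integrable over $n$, $t$ and $i$.

**Remark 2.2 (Discussion of assumptions).** By (A2), the maps $\theta\mapsto F(\theta)$ are uniformly bounded and equicontinuous. Hence the convergence in (A3) is uniform in the frequencies. By the Arzelà-Ascoli theorem, (A3) always holds along a subsequence. It also follows from the joint convergence of the coefficient matrices assumed in [1].

The first part of (A4) holds under the usual normalization $\Psi_0=\mathrm{Id}_d$. It permits $F(\theta)$ to be singular, as for $X_t=\eta_t-\eta_{t-1}$. The second part holds whenever the components share a fixed distribution of variance one, for example that of a random sign. We do not treat singular $\Psi_0$, growing lags or almost sure convergence.

**Theorem 2.3 (Eigenvalue law).** *Suppose Assumptions 1.1 and 2.1 hold. In both cases (I) and (II), the function $U$ is locally integrable and $\nu=\frac1{2\pi}\Delta U$ is a probability measure on $\mathbb C$. The matrix $M$ is invertible with probability tending to one, and*
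$$\hat\mu_{\hat\Gamma_uM^{-1}}\Longrightarrow\nu\qquad\text{weakly in probability.}$$
*In particular, the limit does not depend on the distribution of the innovations.*

**Remark 2.4 (High-dimensional bias).** The holomorphic moments of a Brown measure agree with those of the operator [6]. With $\Gamma_u=\mathbb E[X_tX_{t-u}^\top]$, formula (1.2) therefore gives in case (I)
$$\int\lambda^2\,d\nu=\lim_{n\to\infty}\frac1d\operatorname{tr}(\Gamma_u^2)+c\int_0^{2\pi}e^{2iu\theta}\tau(\theta)^2\,\frac{d\theta}{2\pi}.$$
The last term is the bias caused by the dimension.

The next theorem supplies the control of small singular values. It requires neither linearity nor stationarity.

**Theorem 2.5 (Small singular values for causal processes).** *Let $(\mathcal F_t)$ be a filtration and let*
$$X_t=\Psi_0\eta_t+Z_t,\qquad 1\le t\le n,$$
*where $Z_t\in\mathbb R^d$ is $\mathcal F_{t-1}$-measurable. Let $\eta_t$ be $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$, with independent real components of mean zero and variance one. Suppose (A1) and (A4) hold, that $\|\Psi_0\|\le\mathcal K$, and that $\mathbb E\|X_t\|^2\le\mathcal K^2d$.*

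*Let $z$ be uniformly distributed on a fixed disc $\mathbb D\subset\mathbb C$ and independent of everything else. Then, in both cases, for every $\varepsilon>0$ there is a $\kappa\in(0,1)$ with*
$$\limsup_{n\to\infty}\ \mathbb P\bigg(\frac1d\sum_{i:\,s_i(B(z))<\kappa}\log\frac1{s_i(B(z))}>\varepsilon\bigg)\le\varepsilon .$$

**Remark 2.6 (Application of the bound).** Theorem 2.5 covers nonlinear autoregressions with additive innovations. For such a process, the argument of Section 4 yields an eigenvalue law once the singular value limit (4.1) is known.

## 3 Proof of Theorem 2.5

We adjoin $z$ to every $\mathcal F_t$ and write $x_t=X_t/\sqrt n$. The letter $C$ denotes constants that depend only on $\mathcal K$, $c$, $u$, $\mathbb D$ and the uniform integrability in (A4). All estimates are for large $n$. The lemmas are proved in the appendix.

**Lemma 3.1 (Small ball bounds).** *There is a constant $c_1\in(0,1)$ such that the following hold for all $\mathcal F_{t-1}$-measurable $O$, $w$ and $b$.*

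*a) If $O\in\mathbb C^{k\times d}$ has orthonormal rows, then*
$$\mathbb P\big(\|Ox_t+b\|\le c_1\sqrt{k/n}\ \big|\ \mathcal F_{t-1}\big)\le e^{-c_1k}.$$

*b) On the event that $\Psi_0^\top w$ has at least $\ell$ coordinates of modulus at least $\rho>0$,*
$$\mathbb P\big(|w^\top x_t+b|\le c_1\rho/\sqrt n\ \big|\ \mathcal F_{t-1}\big)\le C/\sqrt\ell .$$

**Lemma 3.2 (Gram determinants).** *Let $W\in\mathbb R^{d\times\ell}$ be deterministic with orthonormal columns. For $\ell\le t\le n$,*
$$\mathbb P\bigg(\det\Big(W^\top\sum_{t'=1}^tx_{t'}x_{t'}^\top W\Big)<\ell!\,\Big(\frac{c_1^2}n\Big)^{\ell}\bigg)\le Ce^{-c_1(t-\ell)/2}.$$

For a matrix $N$ with $d$ columns and at least $d$ rows, and for $0\le k<d$, define
$$V_k(N)=\prod_{i=1}^{d-k}s_i(N).$$
This omits the $k$ smallest singular values. The next lemma shows how one of them can be recovered.

**Lemma 3.3 (One step).** *Let $N\in\mathbb C^{(d+r)\times d}$ with $r\ge1$ have singular value decomposition $\sum_{i\le d}s_if_iv_i^*$. Complete the $f_i$ to an orthonormal basis $f_1,\dots,f_{d+r}$. For $x,y\in\mathbb C^d$ put*
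$$N'=\begin{pmatrix}\mathrm{Id}_d&y&0\\0&0&\mathrm{Id}_{r-1}\end{pmatrix}N,\qquad N''=\begin{pmatrix}N'\\x^\top\end{pmatrix},\qquad h=\begin{pmatrix}y\\-1\\0\end{pmatrix}\in\mathbb C^{d+r}.$$
*Let $P_k$ be the orthogonal projection onto $\mathcal E_k=\operatorname{span}\{f_i:i>d-\lfloor k/2\rfloor\}$, and set*
$$\alpha_k=\frac{\|P_kh\|}{\|h\|},\qquad \beta_k=\bigg(\sum_{d-k<i\le d-\lfloor k/2\rfloor}|x^\top v_i|^2\bigg)^{1/2}.$$
*Then*

*a) $V_k(N')\ge\alpha_kV_k(N)$ for $0\le k<d$,*

*b) $V_{k-1}(N'')\ge\alpha_k\beta_kV_k(N)$ for $1\le k<d$.*

*Matrices along the sample:*
Define
$$A_t=\sum_{t'=u+1}^tx_{t'}x_{t'-u}^\top,\qquad B_t=A_t-zM_t,$$
where $M_t=\mathrm{Id}_d$ in case (I) and $M_t=\sum_{t'=1}^{t-u}x_{t'}x_{t'}^\top$ in case (II). Then $B_n=B(z)$ and
$$B_{t+1}=B_t+y_{t+1}x_{t+1-u}^\top .$$
Here $y_t=x_t$ in case (I) and $y_t=x_t-zx_{t-u}$ in case (II). In both cases $y_t-x_t$ is $\mathcal F_{t-1}$-measurable.

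Let $R_t$ have the $r_t=\min(u,n-t)$ rows $x_{t+1-u}^\top,\dots,x_{\min(t,n-u)}^\top$, and put
$$N_t=\begin{pmatrix}B_t\\R_t\end{pmatrix}.$$
This matrix is $\mathcal F_t$-measurable, and $N_n=B_n$. Apply Lemma 3.3 with $N=N_t$, $y=y_{t+1}$ and $x=x_{t+1}$. Then
$$N_{t+1}=N''\quad\text{if }t<n-u,\qquad N_{t+1}=N'\quad\text{if }n-u\le t<n.\tag{3.1}$$

Fix $\delta_0\in(0,\frac14)$ with $\delta_0c<\frac14$. In case (II) require also $(1+\delta_0)c<1$. We only consider times $t\ge t_0=n-u-\lceil\delta_0d\rceil$.

**Lemma 3.4 (No sparse kernel vectors).** *For each $\ell\in\mathbb N$ there are a constant $D=D(\ell,u)$ and events $\mathcal G_t\in\mathcal F_t$, $t_0\le t<n$, with $\max_t\mathbb P(\mathcal G_t^c)\to0$. On $\mathcal G_t$, the vector $\Psi_0^\top w$ has at least $\ell$ coordinates of modulus at least $n^{-2D}$ in each of the following situations:*

*a) $w\in\mathbb C^d$ is a unit vector with $\|N_tw\|\le n^{-D}$;*

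*b) $(w,w')\in\mathbb C^d\times\mathbb C^{r_t}$ is a unit vector in the kernel of $N_t^\top$.*

*An a priori bound:*
Since $\mathbb E\|x_t\|^2\le\mathcal K^2d/n$, we have $\mathbb E\|B_t\|_1\le Cd$. By Lemma 3.2 with $W=\mathrm{Id}_d$, the event
$$\mathcal H_t=\{\det M_t\ge e^{-Cd}\}$$
has probability tending to one, uniformly in $t\ge t_0$. In case (I) this is trivial.

On $\mathcal H_t$ let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A_tM_t^{-1}$. They do not depend on $z$, and
$$\log^-|\det B_t|\le Cd+\sum_{i=1}^d\log^-|z-\lambda_i|.\tag{3.2}$$
Each summand has expectation at most $C$ with respect to $z$. Moreover,
$$\sum_i\log^-s_i(B_t)\le\|B_t\|_1+\log^-|\det B_t|.$$
It follows that
$$\mathbb E\Big[\mathbf 1_{\mathcal H_t}\sum_{i=1}^d\log^-s_i(B_t)\Big]\le Cd\qquad(t_0\le t\le n).\tag{3.3}$$

*Early steps:*
Fix $\varepsilon>0$ and $\delta\in(0,\delta_0)$. Put $m=\lceil\delta d\rceil$ and $T=n-u-m$. For $T\le t\le n$ we follow $V_{k_t}(N_t)$, where $k_t=\max(n-u-t,0)$. Thus $k_T=m$, and the final value is $|\det B_n|$. Write $h_{t+1}$ for the vector $h$ in the step from $t$ to $t+1$.

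Suppose $k=k_t\ge2$. The space $\mathcal E_k$ has dimension $\lfloor k/2\rfloor+r_t$. Its intersection with $\mathbb C^d\times\{0\}$ therefore has dimension at least $\lfloor k/2\rfloor$. Hence $\|P_kh_{t+1}\|\ge\|Oy_{t+1}\|$ for an $\mathcal F_t$-measurable $O$ with $\lfloor k/2\rfloor$ orthonormal rows. Similarly, $\beta_k=\|O'x_{t+1}\|$ for an $\mathcal F_t$-measurable $O'$ with $\lceil k/2\rceil$ orthonormal rows.

By Lemma 3.1 a), Lemma 3.3 b) and (3.1),
$$V_{k-1}(N_{t+1})\ge\frac{c_1^2k}{3n\|h_{t+1}\|}\,V_k(N_t)\tag{3.4}$$
except with probability $2e^{-c_1k/3}$. Choose $k_*=k_*(\varepsilon)\ge2$ such that the sum of these probabilities over $k>k_*$ is at most $\varepsilon/6$.

*Late steps:*
There remain the $k_*+u$ steps with $k=k_t\le k_*$. Fix $\ell$ and work on $\mathcal G_t$.

The unit vector $(w,w')=\overline{f_{d+r_t}}$ lies in the kernel of $N_t^\top$, and
$$\|h_{t+1}\|\,\alpha_0\ge|w^\top y_{t+1}-w'_1|.$$
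By Lemma 3.4 b) and Lemma 3.1 b), the right hand side is at least $n^{-3D}$, except with conditional probability $C/\sqrt\ell$. Note that $\alpha_j\ge\alpha_0$ for all $j$. There are three possibilities.

- If $k=0$, we apply Lemma 3.3 a).
- If $k\ge1$ and $s_{d-k+1}(N_t)>n^{-D}$, we use that appending a row does not decrease singular values. Lemma 3.3 a) then gives
$$V_{k-1}(N_{t+1})\ge\alpha_0V_{k-1}(N_t)\ge\alpha_0n^{-D}V_k(N_t).$$
- If $k\ge1$ and $s_{d-k+1}(N_t)\le n^{-D}$, then Lemma 3.4 a) applies to $v_{d-k+1}$. By Lemma 3.1 b), $\beta_k\ge|x_{t+1}^\top v_{d-k+1}|\ge n^{-3D}$, except with conditional probability $C/\sqrt\ell$. We then apply Lemma 3.3 b).

In every case,
$$V_{k_{t+1}}(N_{t+1})\ge\frac{n^{-6D}}{\|h_{t+1}\|}\,V_{k_t}(N_t)\tag{3.5}$$
except with probability $2C/\sqrt\ell+o(1)$. Choose $\ell=\ell(\varepsilon)$ so that $2C(k_*+u)/\sqrt\ell\le\varepsilon/6$.

Now multiply (3.4) and (3.5) over all steps. We use $V_m(N_T)\ge V_m(B_T)$, $\log\|h_t\|\le\frac12\|y_t\|^2$ and $m!\ge(m/e)^m$. With probability at least $1-\varepsilon/3-o(1)$, this gives
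$$\log|\det B_n|\ge\log V_m(B_T)-m\log\frac{Cn}m-\sum_{t=T+1}^n\|y_t\|^2-6D(k_*+u)\log n.\tag{3.6}$$

*Comparison of $B_T$ and $B_n$:*
Put $m'=m+u$ and $m''=\lceil\delta^2d\rceil$. By (3.3) and Markov's inequality there is a constant $K=K(\varepsilon)$, **independent of $\delta$**, such that each of the four bounds
$$\sum_i\log^-s_i(B_T)\le Kd,\qquad\sum_i\log^-s_i(B_n)\le Kd,\qquad\|B_n\|_1\le Kd,\qquad\sum_{t=T+1}^n\|y_t\|^2\le Km'\tag{3.7}$$
fails with probability at most $\varepsilon/6+o(1)$. From now on suppose that (3.6) and (3.7) hold.

The difference $B_n-B_T$ has rank at most $m'$, so $s_i(B_T)\ge s_{i+m'}(B_n)$. We use this for $i\le d-m'-m''$. The other $m''+u$ factors of $V_m(B_T)$ are at least $s_{d-m}(B_T)$. By the first bound in (3.7), this is at least $e^{-Kd/m}$. Therefore
$$\log V_m(B_T)\ge\sum_{i=m'+1}^{d-m''}\log s_i(B_n)-(m''+u)\frac{Kd}m .$$

Insert this into (3.6) and cancel the common terms, which are finite by (3.7). What remains on the left are the $m'$ largest and the $m''$ smallest singular values of $B_n$. By concavity of the logarithm, the sum of $\log^+s_i(B_n)$ over these indices is at most $(m'+m'')\log\big(1+\frac{Kd}{m'+m''}\big)$. We obtain
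$$\frac1d\sum_{i>d-m''}\log^-s_i(B_n)\le\delta\log\frac C\delta+2K\delta+(\delta+\delta^2)\log\Big(1+\frac K{\delta+\delta^2}\Big)+o(1).$$

Choose $\delta$ so small that the right hand side is below $\varepsilon$ for large $n$, and set $\kappa=e^{-K/\delta^2}$. By the second bound in (3.7), at most $\delta^2d\le m''$ singular values of $B_n$ lie below $\kappa$. The sum in Theorem 2.5 is thus at most $\varepsilon$, outside an event of probability $\varepsilon+o(1)$. ∎

## 4 Proof of Theorem 2.3

The limit is identified by the following result, which is proved in Section 5.

**Proposition 4.1 (Singular value law).** *Under the assumptions of Theorem 2.3, for every $z\in\mathbb C$ and every Lipschitz function $g:[0,\infty)\to\mathbb R$,*
$$\frac1d\sum_{i=1}^dg\big(s_i(B(z))\big)\longrightarrow\int g\,d\nu_z\qquad\text{in probability.}\tag{4.1}$$

The linear process satisfies the hypotheses of Theorem 2.5 with $\mathcal F_t=\sigma(\eta_{t'}:t'\le t)$. In particular, $M$ is invertible on the event $\mathcal H_n$, whose probability tends to one.

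Fix a disc $\mathbb D$. For $\kappa\in(0,1)$ define
$$U_n(z)=\frac1d\log|\det B(z)|,\qquad U_n^\kappa(z)=\frac1d\sum_i\log\max\big(s_i(B(z)),\kappa\big),$$
and $U^\kappa(z)=\int\log\max(s,\kappa)\,d\nu_z(s)$. By Proposition 4.1 and Fubini's theorem, $U_n^\kappa\to U^\kappa$ in measure with respect to $\mathbb P\otimes\mathrm{Leb}_{\mathbb D}$. Also $U^\kappa\downarrow U$ as $\kappa\downarrow0$.

*Square integrability:*
By (3.2) and Minkowski's inequality, $\|U_n^-\|_{L^2(\mathbb D)}\le C$ on $\mathcal H_n$. The function $(U_n^\kappa)^-$ is at most $\min(U_n^-,\log\frac1\kappa)$. Bounded convergence gives $\|(U^\kappa)^-\|_{L^2(\mathbb D)}\le C$, and monotone convergence gives the same for $U^-$.

The function $U^+$ is bounded on $\mathbb D$, so $U\in L^2(\mathbb D)$. Furthermore,
$$U_n(z)\le\frac1d\big(\|\hat\Gamma_u\|_1+|z|\,\|M\|_1\big).\tag{4.2}$$
Hence $\|U_n\|_{L^2(\mathbb D)}$ is bounded in probability.

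*Convergence of potentials:*
The difference $U_n^\kappa-U_n$ is non-negative and at most the sum in Theorem 2.5. That sum decreases as $\kappa$ decreases. Letting first $n\to\infty$ and then $\kappa\to0$, we find that $U_n\to U$ in measure. For every $\varepsilon>0$,
$$\int_{\mathbb D}|U_n-U|\le\varepsilon\,\mathrm{Leb}(\mathbb D)+\|U_n-U\|_{L^2(\mathbb D)}\,\mathrm{Leb}\big(z\in\mathbb D:|U_n-U|>\varepsilon\big)^{1/2}.$$
Thus $U_n\to U$ in $L^1(\mathbb D)$, in probability.

*Convergence of measures:*
Write $\hat\mu=\hat\mu_{\hat\Gamma_uM^{-1}}$. On $\mathcal H_n$,
$$U_n(z)=\frac1d\log\det M+\int\log|z-\lambda|\,d\hat\mu(\lambda).$$
For every $\varphi\in C_c^\infty(\mathbb C)$ it follows that
$$\int\varphi\,d\hat\mu=\frac1{2\pi}\int U_n\,\Delta\varphi\longrightarrow\frac1{2\pi}\int U\,\Delta\varphi\qquad\text{in probability.}$$
So $\nu=\frac1{2\pi}\Delta U$ is a non-negative measure of mass at most one, and it is the vague limit of $\hat\mu$.

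Averaging over the unit circle gives
$$\int\log^+|\lambda|\,d\hat\mu(\lambda)=\int_0^{2\pi}U_n(e^{i\theta})\,\frac{d\theta}{2\pi}-\frac1d\log\det M .$$
By (4.2) and the definition of $\mathcal H_n$, this is bounded in probability. Hence no mass escapes to infinity, $\nu$ is a probability measure, and the convergence is weak. ∎

## 5 Proof of Proposition 4.1

Following the neighboring construction in [8], define the periodic process and its auto-covariance matrices by
$$\tilde X_t=\sum_{k=0}^\infty\Psi_k\eta_{(t-k)\bmod n},\qquad\tilde\Gamma_j=\frac1n\sum_{t=1}^n\tilde X_t\tilde X_{t-j}^\top,$$
with residues taken in $\{1,\dots,n\}$. Note that $\tilde\Gamma_{-j}=\tilde\Gamma_j^\top$.

Fix $j_1,\dots,j_L\in\mathbb Z$. We regard
$$\Theta(\boldsymbol\eta)=\frac1d\operatorname{tr}\big(\tilde\Gamma_{j_1}\cdots\tilde\Gamma_{j_L}\big)$$
as a function of the $(d\times n)$ matrix $\boldsymbol\eta=[\eta_1,\dots,\eta_n]$.

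### 5.1 Step 1: The Gaussian case

Let $\theta_q=2\pi q/n$ for $q\in\mathbb Z/n\mathbb Z$. By periodicity,
$$Y_q:=\frac1{\sqrt n}\sum_{t=1}^ne^{-it\theta_q}\tilde X_t=G(\theta_q)\,\frac1{\sqrt n}\sum_{t=1}^ne^{-it\theta_q}\eta_t,\qquad\tilde\Gamma_j=\frac1n\sum_qe^{ij\theta_q}Y_qY_q^* .$$
Since $Y_{-q}=\overline{Y_q}$, the second moments are
$$\mathbb E[Y_qY_{q'}^*]=\mathbf 1_{q=q'}F(\theta_q),\qquad\mathbb E[Y_qY_{q'}^\top]=\mathbf 1_{q=-q'}F(\theta_q).$$

Suppose the innovations are Gaussian. Expanding the trace gives
$$\mathbb E\Theta=\frac1{dn^L}\sum_{q_1,\dots,q_L}\ \prod_{l=1}^Le^{ij_l\theta_{q_l}}\sum_{i_1,\dots,i_L}\mathbb E\prod_{l=1}^L(Y_{q_l})_{i_l}\overline{(Y_{q_l})_{i_{l+1}}},$$
where $i_{L+1}=i_1$. By Wick's formula, the last expectation is the sum over all pairings of the $2L$ factors of the product of the expectations of the pairs.

As in Section 3 of [8], view the factors as the sides of a polygon with vertices $i_1,q_1,\dots,i_L,q_L$. Glue paired sides, matching $i$-vertices with $i$-vertices. The result is a connected graph with $L$ edges. Its vertices are $a$ classes of $i$-vertices (the row-cycles) and $b$ classes of $q$-vertices (the column-cycles). Hence $a+b\le L+1$, with equality exactly when the graph is a tree.

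For fixed $q_1,\dots,q_L$, the sum over the $i_l$ factorizes into $a$ traces. Together these contain $L$ matrices, each of norm at most $\mathcal K^2$. In a non-zero term, one frequency in each column-cycle determines the others. The pairing therefore contributes at most $\mathcal K^{2L}d^{a-1}n^{b-L}$ in modulus. This is $O(1/n)$ unless the graph is a tree.

On a tree, the boundary of the polygon passes along each edge once in each direction. So every unconjugated factor is paired with a conjugated one. Such a pairing is described by a permutation $\sigma$, where the $l$-th unconjugated factor is paired with the $\sigma(l)$-th conjugated factor. The product of the pair expectations is
$$\prod_{l=1}^L\mathbf 1_{q_l=q_{\sigma(l)}}\,F(\theta_{q_l})_{i_l,\,i_{\omega\sigma(l)}}.$$
Thus $b=\#\sigma$ and $a=\#(\omega\sigma)$, and the trees correspond to $\sigma\in\mathcal N_L$.

The contribution of such a $\sigma$ is $(d/n)^{L-\#\sigma}$ times a Riemann sum for the integral in (1.2), with $\tau$ replaced by the normalized traces in (1.1). These converge uniformly by Remark 2.2. Hence
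$$\mathbb E\Theta\longrightarrow\phi(\gamma_{j_1}\cdots\gamma_{j_L}).\tag{5.1}$$

### 5.2 Step 2: Universality for bounded innovations

Suppose now that the components of the innovations are bounded by a fixed constant. For a cyclic permutation matrix $P$,
$$\tilde{\boldsymbol X}=[\tilde X_1,\dots,\tilde X_n]=\sum_k\Psi_k\boldsymbol\eta P^k .$$
Consequently $\|\tilde{\boldsymbol X}\|\le\mathcal K\|\boldsymbol\eta\|$. If $\partial$ denotes the derivative in one entry of $\boldsymbol\eta$, then $\|\partial\tilde{\boldsymbol X}\|_1\le\mathcal K$ and $\partial^2\tilde{\boldsymbol X}=0$.

The function $\Theta$ is the normalized trace of a product of permutation matrices and $2L$ factors $\tilde{\boldsymbol X}/\sqrt n$ or $\tilde{\boldsymbol X}^\top/\sqrt n$. For $p\in\{1,3\}$ we therefore have
$$|\partial^p\Theta|\le\frac{C_L}{d\,n^{p/2}}\Big(1+\frac{\|\boldsymbol\eta\|}{\sqrt n}\Big)^{2L}.\tag{5.2}$$
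For independent, centered and uniformly sub-Gaussian entries, every moment of $\|\boldsymbol\eta\|/\sqrt n$ is bounded uniformly in $n$ (Theorem 4.4.5 of [16]). Changing one entry changes $\|\boldsymbol\eta\|$ by at most the size of that change.

Replace the $nd$ entries one at a time by standard normal variables, as in Lindeberg's method [7], and expand to third order in the replaced entry. The terms of order at most two cancel. By (5.2), the remainders sum to $O(nd\cdot d^{-1}n^{-3/2})=O(n^{-1/2})$. So (5.1) remains true.

The Efron-Stein inequality bounds $\operatorname{Var}\Theta$ by half the sum of the mean squared changes caused by resampling single entries [5]. With (5.2) for $p=1$, it gives
$$\operatorname{Var}\Theta=O(nd\cdot d^{-2}n^{-1})=O(1/d).$$

Let $\tilde B(z)$ be $\tilde\Gamma_u-z\,\mathrm{Id}_d$ in case (I) and $\tilde\Gamma_u-z\tilde\Gamma_0$ in case (II). We have shown that
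$$\frac1d\operatorname{tr}\big((\tilde B(z)\tilde B(z)^*)^p\big)\longrightarrow\phi\big((b_zb_z^*)^p\big)$$
in mean and in probability, for every $p$. The method of moments shows that $\nu_z$ exists and that (4.1) holds for $\tilde B(z)$. Unbounded Lipschitz functions are admissible because the second moments converge.

### 5.3 Step 3: Approximation by the bounded periodic process

Truncate each component of the innovations at a level $\Lambda$, then center it and rescale it to variance one. Call the result $\eta^\Lambda_t$. By (A4),
$$\varepsilon_\Lambda^2:=\sup_{n,t,i}\mathbb E\big|(\eta_t-\eta^\Lambda_t)_i\big|^2\longrightarrow0\qquad(\Lambda\to\infty).$$

Build $\tilde X^\Lambda_t$ and $\tilde B^\Lambda(z)$ from these innovations. For $1\le t\le n$, the terms with $k<t$ are unaffected by the reduction modulo $n$. Minkowski's inequality gives
$$\big(\mathbb E\|X_t-\tilde X_t^\Lambda\|^2\big)^{1/2}\le\sqrt d\,\Big(\mathcal K\varepsilon_\Lambda+2\sum_{k\ge t}\|\Psi_k\|\Big).$$

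Both processes have mean square norm at most $\mathcal K^2d$, and $\|xy^\top\|_1=\|x\|\|y\|$. The periodic matrices contain $u$ additional summands, each of expected trace norm $O(d/n)$. By the Cauchy-Schwarz inequality and (A2),
$$\limsup_{n\to\infty}\frac1d\,\mathbb E\big\|B(z)-\tilde B^\Lambda(z)\big\|_1\le2\mathcal K^2(1+|z|)\,\varepsilon_\Lambda .$$

Mirsky's inequality states that $\sum_i|s_i(A)-s_i(A')|\le\|A-A'\|_1$. Step 2 applies to $\tilde B^\Lambda(z)$, and its limit does not depend on $\Lambda$. Letting $\Lambda\to\infty$ proves (4.1). ∎

## A Proofs of lemmas

### A.1 Proof of Lemma 3.1

Condition on $\mathcal F_{t-1}$ and absorb $Z_t$ into $b$. Write $\eta=\eta_t$, let $\eta'$ be an independent copy, and put $\delta_i=|\eta_i-\eta_i'|/2$.

The variables $\delta_i^2$ have mean $\frac12$ and are uniformly integrable. Hence there is a constant $a\in(0,1)$ such that $\mathbb P(a\le\delta_i\le1/a)\ge a$ for all $i$. Call the index $i$ *good* if $a\le\delta_i\le1/a$. Different indices are good independently.

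Given the unordered pairs $\{\eta_i,\eta_i'\}$, we can write $\eta_i=\frac12(\eta_i+\eta_i')+\epsilon_i\delta_i$ with independent fair signs $\epsilon_i$. We condition on these pairs and on the signs of the indices that are not good.

**a)** The matrix $Q=O\Psi_0$ satisfies $\|Q\|\le\mathcal K$ and $\|Q\|_F^2\ge k/\mathcal K^2$. Let $Q_i$ be its columns. By Chernoff's bound,
$$\sum_{i\text{ good}}\|Q_i\|^2\ge\frac{ak}{2\mathcal K^2}$$
except with probability $\exp(-ak/(8\mathcal K^4))$. On this event,
$$\sqrt n\,\|Ox_t+b\|=g(\epsilon):=\Big\|b'+\sum_{i\text{ good}}\epsilon_i\delta_iQ_i\Big\|$$
for a fixed vector $b'$. The function $g$ is convex and $\lambda$-Lipschitz with $\lambda=\mathcal K/a$, and $\mathbb Eg^2\ge a^3k/(2\mathcal K^2)$.

Talagrand's inequality for convex Lipschitz functions of signs [5] gives
$$\mathbb P\big(|g-\operatorname{med}g|\ge x\big)\le4e^{-x^2/(16\lambda^2)}.$$
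In particular $\operatorname{med}g\ge(\mathbb Eg^2)^{1/2}-8\lambda$. It follows that $\mathbb P(g^2\le\frac14\mathbb Eg^2)\le Ce^{-k/C}$.

Since $g$ is the Euclidean norm of an affine function of signs, we also have $\mathbb Eg^4\le9(\mathbb Eg^2)^2$. The Paley-Zygmund inequality bounds the same probability by $\frac{15}{16}$.

Removing the conditioning on the pairs and signs, we obtain both an exponential bound $Ce^{-k/C}$ and a bound by a constant smaller than one. Their minimum is at most $e^{-c_1k}$ for all $k\ge1$, if $c_1$ is small enough.

**b)** Passing to real or imaginary parts, we obtain a real linear form in $\eta$ with at least $\ell/2$ coefficients of modulus at least $\rho/2$. Except with probability $e^{-a\ell/16}$, at least $a\ell/4$ of these indices are good.

By Erdős' theorem [9], a randomly signed sum of $p$ real numbers of modulus at least $a\rho/2$ lies in a given interval of length less than $a\rho$ with probability at most $p^{-1/2}$. This proves the claim for $c_1<a/2$. ∎

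### A.2 Proof of Lemma 3.2

Inspect the vectors $W^\top x_1,W^\top x_2,\dots$ in order. Suppose the span of the vectors accepted so far has codimension $k\ge1$ in $\mathbb R^\ell$. Accept the next vector if its distance from this span is at least $c_1\sqrt{k/n}$.

By Lemma 3.1 a), the conditional probability of a rejection is at most $e^{-c_1k}$. The total number of rejections is therefore stochastically dominated by $J=\sum_{k\le\ell}J_k$, where the $J_k$ are independent and $\mathbb P(J_k\ge j)=e^{-c_1kj}$. Moreover,
$$\mathbb Ee^{c_1J/2}\le\prod_{k\ge1}\big(1-e^{-c_1(k-1/2)}\big)^{-1}\le C.$$

Except with probability $Ce^{-c_1(t-\ell)/2}$, we have thus accepted $\ell$ vectors by time $t$. Their Gram determinant is at least $\prod_{k\le\ell}(c_1^2k/n)$. The rejected and later vectors add a positive semi-definite matrix, which cannot decrease the determinant. ∎

### A.3 Proof of Lemma 3.3

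We may assume $\alpha_k>0$. Let $H$ be the matrix multiplying $N$ in the definition of $N'$, and let $\hat h=h/\|h\|$. Since $HH^*\succeq\mathrm{Id}$ and the kernel of $H$ is spanned by $h$, we have $H^*H\succeq\mathrm{Id}-\hat h\hat h^*$.

Put $p=d-k$ and $f=P_k\hat h/\alpha_k$. The vectors $f_1,\dots,f_p,f$ are orthonormal. Let $\mathcal S$ be their span. As $|f^*\hat h|=\alpha_k>0$, the space $\mathcal S\cap h^\perp$ has dimension $p$. Let the columns of $O$ be an orthonormal basis of it. Then $OO^*\preceq H^*H$, and so
$$N'^*N'\succeq(O^*N)^*(O^*N).\tag{A.1}$$

Let $e$ be the normalized projection of $\hat h$ onto $\mathcal S$. The matrices $[O,e]$ and $[f_1,\dots,f_p,f]$ contain two orthonormal bases of $\mathcal S$. Complementary minors of a unitary matrix have the same modulus, so
$$\big|\det(O^*[f_1,\dots,f_p])\big|=|e^*f|\ge\alpha_k .$$
Therefore
$$\operatorname{vol}(O^*N)\ge\big|\det(O^*N[v_1,\dots,v_p])\big|\ge\alpha_k\,s_1\cdots s_p .$$
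Together with (A.1), this proves a).

The rows of $O^*N$ are combinations of $f_1^*N,\dots,f_p^*N$ and $f^*N$. They lie in the span of those $v_i^*$ with $i\le d-k$ or $i>d-\lfloor k/2\rfloor$. The row $x^\top=\sum_i(x^\top v_i)v_i^*$ has distance $\beta_k$ from this span. Adding $\bar xx^\top$ to both sides of (A.1) gives
$$V_{k-1}(N'')\ge\operatorname{vol}\begin{pmatrix}O^*N\\x^\top\end{pmatrix}\ge\beta_k\operatorname{vol}(O^*N),$$
which proves b). ∎

### A.4 Proof of Lemma 3.4

For $S\subset\{1,\dots,d\}$ with $\#S=\ell$, consider the vectors $w$ for which $\Psi_0^\top w$ is supported in $S$. Let $W_S\in\mathbb R^{d\times\ell}$ contain an orthonormal basis of this space. There are at most $d^\ell$ such sets $S$.

*Leading coefficients:*
We claim that, with probability tending to one uniformly in $t$, all $S$ satisfy
$$\operatorname{vol}(M_tW_S)\ge n^{-\ell-1},\qquad\operatorname{vol}[M_tW_S,R_t^\top]\ge n^{-\ell-1}.\tag{A.2}$$

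In case (I) the first volume equals one. In case (II) it is at least $\det(W_S^\top M_tW_S)$. By Lemma 3.2, this is at least $(c_1^2/n)^\ell$, except with probability exponentially small in $n$.

The second volume is the first one multiplied by the distances of the successive columns $x_{t'}$ of $R_t^\top$ from the span of the preceding columns. Here $t'>t-u$, and $M_t$ is $\mathcal F_{t-u}$-measurable. That span is therefore $\mathcal F_{t'-1}$-measurable, and its dimension is at most $\ell+u$. By Lemma 3.1 a), each distance is at least $c_1\sqrt{(d-\ell-u)/n}$, except with exponentially small probability. A union bound over $S$ proves (A.2).

*Excluding a small set of $z$:*
Consider
$$\mathcal P_S(z)=[(A_t^\top-zM_t)W_S,\ R_t^\top].$$
Let the columns of $O$ be an orthonormal basis of the range of $[M_tW_S,R_t^\top]$. On the event (A.2), $\det(O^*\mathcal P_S(z))$ is a polynomial in $z$ of degree $\ell$. Its leading coefficient has modulus at least $n^{-\ell-1}$. Outside $\ell$ discs of radius $n^{-\ell}$ around its roots, it has modulus at least $n^{-\ell^2-\ell-1}$.

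The same argument applies to $(A_t-zM_t)W_S$. The union of all these discs has area at most $2\pi\ell\,d^\ell n^{-2\ell}$, which tends to zero. The discs depend only on the observations, which are independent of $z$.

Since $\mathbb E\|N_t\|\le Cn$, we also have $\|N_t\|\le n^2$ with probability tending to one. Let $\mathcal G_t$ be the event that this bound and (A.2) hold and that $z$ avoids all the discs.

On $\mathcal G_t$, both $\mathcal P_S(z)$ and $B_tW_S$ have norm at most $n^2$ and at most $\ell+u$ columns. With $D=\ell^2+3\ell+2u+2$, their least singular values are therefore at least
$$n^{-\ell^2-\ell-1}\,n^{-2(\ell+u)}\ge4n^{-D}.\tag{A.3}$$

*Conclusion:*
Suppose $\Psi_0^\top w$ has fewer than $\ell$ coordinates of modulus at least $n^{-2D}$. Then there are a set $S$ and a vector $\tilde w$ in the range of $W_S$ with
$$\|w-\tilde w\|\le\mathcal K\sqrt d\,n^{-2D}\le n^{-D-2}.$$
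In situation a), this gives $\|B_t\tilde w\|\le2n^{-D}$ with $\|\tilde w\|\ge\frac34$. In situation b), it gives $\|B_t^\top\tilde w+R_t^\top w'\|\le n^{-D}$ with $\|(\tilde w,w')\|\ge\frac34$. Both contradict (A.3). ∎
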